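\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fth}{\mathbb{F}_\theta^+}
\newcommand{\Fthp}{\mathbb{F}_{\theta'}^+}
\newcommand{\qand}{\quad\text{and}\quad}
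\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Classification of Periodic Rank 2 Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson and Yang characterized the periodic 2-graphs $\Fth$ on one vertex.
We classify their C*-algebras up to isomorphism and find the exact range
of the invariant. Each algebra is a bundle over the circle with a simple
fibre $\fA$, and the bundle need not be trivial. The isomorphism classes
correspond to an explicit family of matrices over $\bZ[t,t^{-1}]$, taken
up to quasi-isomorphism. Every finitely generated abelian group without
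$2$-torsion occurs as $K_0(\fA)$, but $\bZ/2\oplus\bZ/4$ does not.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the C*-algebras of the periodic rank 2 graphs on one
vertex. Such a graph is a semigroup $\Fth$ with $m$ blue and $n$ red
generators, and it has a C*-algebra in the sense of Kumjian and Pask
\cite{KP}. Both K-groups of $\ca(\Fth)$ are cyclic of order
$g=\gcd(m-1,n-1)$ \cite{Evans}. For aperiodic graphs, the
Kirchberg--Phillips theorem therefore shows that $g$ determines the algebra.

Davidson and Yang \cite{DY} characterized periodicity, and showed that the
periods form a group $\bZ(a,-b)$ with $m^a=n^b$. Their structure theorem
states that then $\ca(\Fth)\simeq\rC(\bT)\otimes\fA$ for a simple algebra
$\fA$, which is not identified. For more general graphs, the primitive
ideals were found in \cite{CKSS}. Yang \cite{Yang} obtained an embedding
into such a tensor product, which is onto if the quotient by the period group
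is torsion free. In our setting, this is the case in which $N=\gcd(a,b)$
equals $1$. Pask, Raeburn and Weaver \cite{PRW} analyzed one family of
periodic 2-graphs by writing them as crossed products of ordinary graphs,
in the sense of \cite{FPS}.

We attach to each periodic $\Fth$ a matrix $T_\theta$ of polynomials in $t$,
and prove that its quasi-isomorphism class is a complete invariant of
$\ca(\Fth)$. The matrices that occur for given $g$ and $N$ are described by
two linear conditions: the entries are invariant under $t\mapsto t^u$ for $u$
prime to $N$, and the value at $t=1$ is $\diag(g,1,\dots,1)$. This is our main
result, Theorem~\ref{T:main}. If $K_0(\fA)$ is finite, then the invariant is
just this group with its monodromy. An example shows that K-theory and monodromy
do not suffice in general. We list the algebras in closed form when $N$ is
prime, and when $K_0(\fA)$ has order prime to $N$. The classification extends,
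up to Morita equivalence, to finite strongly connected 2-graphs with an infinite
cyclic period group. Graphs of rank three or more are not considered.

It follows that the structure theorem of \cite{DY} needs to be corrected. It holds
for $N=1$, where the algebra is $\rC(\bT)\otimes\cO_{g+1}$. For every $g$ and every
$N>1$ there are infinitely many algebras, and at most one of them is such a tensor
product. The argument in \cite[Section~5]{DY} requires the representations called
$\rho_z$ there to have a common range, whereas this is verified only for a
unitarily equivalent family.

The proof replaces $\Fth$ by an ordinary graph with an automorphism, and
identifies exactly which pairs arise. Completeness of the invariant then comes from
Kirchberg's theorem, in the form given by Dadarlat \cite{Dad}. The homological part
of this step is a concrete version of the classification of $\bZ$-actions by
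Bentmann and Meyer \cite{BM,MeyerII}. To find the range we borrow three tools from
symbolic dynamics: the polynomial matrices of Kim, Roush and Wagoner \cite{KRW},
positivity arguments of the kind used by Franks \cite{Franks}, and the link between
shift equivalence and $K_1$ of polynomial rings found by Boyle and Schmieding
\cite{BS}. A related realization problem, for fixed point shifts of involutions,
was studied by Long \cite{Long}.

\section{Background}

Let $m,n\ge2$. The semigroup $\Fth$ has generators $e_1,\dots,e_m$ and
$f_1,\dots,f_n$, and relations $e_if_j=f_{j'}e_{i'}$, where
$\theta:(i,j)\mapsto(i',j')$ is a permutation. Write $X$ for its infinite path
space. The shifts $\sigma^p$, for $p\in\bN^2=\{0,1,\dots\}^2$, are surjective
local homeomorphisms of $X$. By \cite{KP}, $\ca(\Fth)$ is the C*-algebra of the
groupoid
\[ \G=\{(x,p-p',x') : \sigma^px=\sigma^{p'}x'\}. \]

The \textit{period group} is $H=\{p-p':\sigma^p=\sigma^{p'}\}$. If $\Fth$ is
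periodic, then $H=\bZ(a,-b)$ with $a,b>0$ and $m^a=n^b$ \cite[Section~3]{DY}.
We say that $\Fth$ has \textit{type $(g,N)$}, where
\[ g=\gcd(m-1,n-1) \qand N=\gcd(a,b). \]
There is an integer $r$ with $m=r^{b/N}$ and $n=r^{a/N}$. As these exponents are
coprime, $r=g+1$. The group $K_0(\ca(\Fth))\simeq\bZ/g$ is generated by the class
of the identity \cite{Evans}.

\subsection{Rational matrices}\label{S:rational}
Put $R=\bZ[t,t^{-1}]$ and $P_d=R/(t^d-1)$. Consider modules
$M=P_{d_0}\oplus\dots\oplus P_{d_s}$ in which every $d_i$ divides $N$. An
$R$-linear map between two of these is \textit{rational} if it commutes with the
substitutions $t\mapsto t^u$ for all $u$ prime to $N$. Thus a rational
endomorphism of $M$ is a matrix $T$ with entries $T_{ij}\in P_{d_i}$ such that
the coefficient of $t^l$ in $T_{ij}$ depends only on $\gcd(l,d_i,d_j)$.

We call $T$ \textit{admissible of type $(g,N)$} if it is rational, $d_0=N$, and
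\[ T(1)=\diag(g,1,\dots,1). \]

Regard $T$ as a chain complex $M\to M$ in degrees $1$ and $0$. Two matrices are
\textit{equivalent}, written $T\sim T'$, if these complexes are isomorphic in the
derived category of $R$-modules. Multiplication by automorphisms and addition of
invertible direct summands preserve the class; hence so does taking a Schur
complement. If $\coker T$ is finite, then $T$ is injective, and $T\sim T'$ simply
means that the $R$-modules $\coker T$ and $\coker T'$ are isomorphic.

For $c\mid N$, let $\zeta_c$ be a primitive $c$th root of unity. Let $T_c$ be the
matrix $[T_{ij}(\zeta_c)]$, indexed by those $i,j$ with $c\mid d_i$ and $c\mid d_j$.
Its entries are Galois invariant, and so they are integers. We have
\begin{equation}\label{E:split}
 \coker T\otimes\bZ[\tfrac1N]\simeq
 \bigoplus_{c\mid N}\coker T_c\otimes\bZ[\zeta_c,\tfrac1N],
 \qquad \det{}_{\bZ}T=\prod_{c\mid N}(\det T_c)^{\varphi(c)} .
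\end{equation}
If $c>1$ is a power of a prime $p$, then $\bZ[\zeta_c]/(1-\zeta_c)=\bZ/p$. So for
admissible $T$,
\begin{equation}\label{E:cong}
 T_c\equiv\diag(g,1,\dots,1)\pmod p .
\end{equation}

\subsection{Spans}
Let $G=\bZ/N$. A \textit{span} from a finite $G$-set $V$ to another one $W$ is a
finite $G$-set $S$ with equivariant maps $\partial_0:S\to V$ and
$\partial_1:S\to W$. We think of $S$ as a set of edges leading from $V$ to $W$.
Isomorphism classes of spans are added by disjoint union and composed by fibre
product. Their formal differences, the \textit{virtual spans}, are the morphisms of
an additive category. We write composition from right to left.

There are two additive functors on this category. The first, $\ell$, sends $V$ to
$\bZ^V$, and sends $S$ to the matrix whose $(w,v)$ entry counts the edges from $v$
to $w$. Every $G$-equivariant matrix is in its range, being a combination of
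indicator functions of orbits in $W\times V$. The second, $\kappa$, sends $V$ to
the Grothendieck group $K_G(V)$ of equivariant vector bundles, and sends $S$ to
$\partial_{1*}\partial_0^*$. Let $t$ act on $K_G(V)$ by tensoring with a fixed
faithful character of $G$. If the orbits of $V$ have stabilizers $G_i$ of order
$d_i$, then $K_G(V)=\bigoplus_i P_{d_i}$.

\begin{lem}\label{L:spans}
The maps $\kappa(Z)$, for virtual spans $Z$ on $V$, are exactly the rational
endomorphisms of $K_G(V)$. If $\ell(Z)$ is diagonal, with value $\lambda_i$ on the
$i$th orbit, then $\kappa(Z)(1)=\diag(\lambda_i)$. If $T$ is rational and $T(1)$ is
diagonal, then $T=\kappa(Z)$ for some $Z$ with $\ell(Z)$ diagonal.
\end{lem}

\begin{proof}
A transitive span $G/G_j\leftarrow G/L\to G/G_i$ acts by restriction to $L$
followed by induction to $G_i$. So it sends $1$ to the sum of those $t^l\in P_{d_i}$
for which $|L|$ divides $l$. As $|L|$ runs over the divisors of $\gcd(d_i,d_j)$,
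these sums form a basis for the possible $(i,j)$ entries of a rational matrix. This
gives the first claim. The second holds because evaluation at $t=1$ takes a bundle
to its dimension function.

For the third, build $Z$ from transitive spans whose two maps are the canonical
projections. Then the $(i,j)$ block of $\ell(Z)$ is a multiple of the indicator
function of a single orbit, which is the diagonal if $i=j$. Its row sums equal
$T_{ij}(1)$. So it vanishes if $i\ne j$.
\end{proof}

A finite graph $E$ with an automorphism $\alpha$ of order $N$ is a span from its
vertex set to itself. Its adjacency matrix is $A=\ell(E)$, and we set
\[ T_E=1-\kappa(E). \]
The shift on the space $E^\infty$ of forward infinite paths is denoted by
$\sigma_E$, its groupoid by $\G_E$, and $\ca(E)=\ca(\G_E)$.

\subsection{Bundles over the circle}
A \textit{$\bZ$-algebra} is a separable C*-algebra $\fA$ with an automorphism
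$\beta$. Its K-groups are $R$-modules with $t=\beta_*$. Its \textit{mapping torus} is
the $\rC(\bT)$-algebra of continuous functions $f:\bR\to\fA$ with
$f(s+1)=\beta(f(s))$. We use the triangulated structure of $KK^\bZ$ \cite{MN}, and
the following results.

\begin{itemize}
\item[(K1)] The mapping torus is a fully faithful additive functor from $KK^\bZ$ to
the $\rC(\bT)$-linear Kasparov category $KK_\bT$ \cite[Section~3]{Meyer}.

\item[(K2)] The group $KK^\bZ(\fA,\fB)$ is an extension of the invariants of
$KK(\fA,\fB)$ by the coinvariants of $KK_1(\fA,\fB)$ \cite{MeyerII}.

\item[(K3)] Separable continuous $\rC(\bT)$-algebras with Kirchberg fibres are stably
isomorphic if they are $KK_\bT$-equivalent. They are isomorphic if they are unital
and the equivalence preserves the class of the identity \cite[Theorem~2.7]{Dad}.
\end{itemize}

Applying (K2) to a cone shows that a morphism of $KK^\bZ$ is invertible once it is
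invertible in $KK$. Call a $\bZ$-algebra \textit{even} if it satisfies the UCT, has
$K_1=0$, and has $K_0$ free abelian. For even algebras, (K2) and the UCT give
\begin{equation}\label{E:even}
 KK^\bZ(\fA,\fB)=\Hom_R(K_0(\fA),K_0(\fB)).
\end{equation}
By the Kirchberg--Phillips theorem \cite{Ror}, every countable $R$-module which is
free as an abelian group is $K_0$ of an even algebra.

\section{Graph Models of Periodicity}\label{S:models}

We begin by trading a periodic 2-graph for a graph with an automorphism.

\begin{defn}
Let $E$ be a finite graph in which every vertex emits and receives an edge, and let
$\alpha$ be an automorphism of $E$. Then $(E,\alpha)$ is a \textit{model} for $\Fth$
if there are an automorphism $(\delta,\ep)$ of $\bZ^2$ with $\delta\ge0$ on $\bN^2$,
and a surjective local homeomorphism $\pi:X\to E^\infty$, such that
\[ \pi\sigma^p=\sigma_E^{\delta(p)}\alpha^{\ep(p)}\pi
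   \quad\text{for all } p\in\bN^2, \]
and some shift $\sigma^q$ factors through $\pi$.
\end{defn}

\begin{lem}\label{L:model}
If $(E,\alpha)$ is a model for $\Fth$, then $\ca(\Fth)$ is Morita equivalent to
$\ca(E)\rtimes_\alpha\bZ$. If moreover $E$ is strongly connected and is not a cycle,
and $\alpha$ has order $N$, then $H=N\ker\delta$.
\end{lem}

\begin{proof}
The crossed product is the C*-algebra of the groupoid
\[ \G_E\rtimes\bZ=\{(y,(j-j',l),y'):\sigma_E^j\alpha^ly=\sigma_E^{j'}y'\}. \]
The map $(x,z,x')\mapsto(\pi x,(\delta,\ep)(z),\pi x')$ carries $\G$ into it.
Conversely, suppose that $\sigma_E^j\alpha^l\pi x=\sigma_E^{j'}\pi x'$. Choose
$p,p'\in\bN^2$ with $(\delta,\ep)(p-p')=(j-j',l)$ and $\delta(p)\ge j$. Then
$\pi\sigma^px=\pi\sigma^{p'}x'$, and hence $\sigma^{p+q}x=\sigma^{p'+q}x'$. Since
$p,p'$ depend only on $j,j',l$, this identifies $\G$ as a topological groupoid with
the pullback of $\G_E\rtimes\bZ$ along $\pi$. So the two groupoids are equivalent,
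and \cite{MRW} applies.

As $\pi$ and $\sigma^q$ are surjective, $\sigma^p=\sigma^{p'}$ holds exactly when
$\sigma_E^{\delta(p)}\alpha^{\ep(p)}=\sigma_E^{\delta(p')}\alpha^{\ep(p')}$. Under the
extra hypothesis, the powers of $\sigma_E$ are distinct. Taking $N$th powers, we see
that the last equation means that $\delta(p)=\delta(p')$ and $N\mid\ep(p-p')$.
\end{proof}

Suppose that $\det(1-xA)=1-rx$ with $r\ge2$. Then $A^k$ has rank one for some
$k\ge1$. If it has no zero row or column, then it is strictly positive. In that case
\begin{equation}\label{E:rankone}
 A^k=\xi\omega,\qquad A\xi=r\xi,\qquad \omega A=r\omega,\qquad \omega\xi=r^k,
\end{equation}
where the column $\xi$ is the primitive positive integer vector in the range of $A^k$,
and $\omega$ is a row of positive integers. Both are invariant under automorphisms of $E$.

\begin{thm}\label{T:model}
Every periodic $\Fth$ of type $(g,N)$ has a model $(E,\alpha)$ such that
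\begin{equation}\tag{$*$}
 \begin{gathered}
 E \text{ is strongly connected},\quad \alpha\text{ has order }N,\\
 \text{and}\quad \det(1-xA)=1-(g+1)x.
 \end{gathered}
\end{equation}
Conversely, for $g,N\ge1$, every pair satisfying $(*)$ is a model for some periodic
$\Fth$ of type $(g,N)$.
\end{thm}

\begin{proof}
Let $H=\bZ(a,-b)$. Put $\delta(p)=(bp_1+ap_2)/N$, and choose $\ep$ so that
$(\delta,\ep)$ is an automorphism of $\bZ^2$. It identifies $\bZ^2/H$ with
$\bZ\times\bZ/N$.

An infinite path is a tiling of $\bN^2$ by the squares $e_if_j=f_{j'}e_{i'}$ with
matching edges. Let $\bar X$ be the space of such tilings of $\bZ^2$. The shifts are
surjective, so restriction maps $\bar X$ onto $X$. Every tiling is $H$-periodic, and
thus is a function on $\bZ\times\bZ/N$ subject to finitely many local rules. Treat its
restriction to each set $\{j\}\times\bZ/N$ as a single letter. Then $\bar X$ is a
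subshift of finite type over $\bZ$, on which $\bZ/N$ acts by permuting the letters.
Let $E$ be a sufficiently high block presentation of this subshift, and let $\alpha$
be the induced automorphism.

Choose $c$ so large that every $z$ with $\delta(z)\ge c$ is congruent modulo $H$ to a
point of $\bN^2$. Identify $E^\infty$ with the set of restrictions of tilings to the
half plane $\{\delta\ge c\}$. Such a restriction is determined by the restriction to
$\bN^2$. This gives a continuous surjection $\pi:X\to E^\infty$ with the required
intertwining property. Take a multiple $q$ of $(N,N)$ with $\delta(q)>\max(c,0)$.
Since $q+\bN^2$ lies in the half plane, there is a continuous map $\rho:E^\infty\to X$
with
\[ \rho\pi=\sigma^q \qand \pi\rho=\sigma_E^{\delta(q)} . \]
Hence $\pi$ and $\rho$ are locally injective. Let $U$ be open, and suppose that
$\pi(U)$ lies in an open set $U'$ on which $\rho$ is injective. Then
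$\pi(U)=U'\cap\rho^{-1}(\sigma^qU)$ is open. So $\pi$ is a local homeomorphism, and
$(E,\alpha)$ is a model.

The same two identities show that, for $j\ge1$, $\pi$ is a bijection between the fixed
points of $\sigma^{jq}$ and those of $\sigma_E^{j\delta(q)}$. The former are the paths
$\lambda\lambda\lambda\cdots$ with $\lambda$ of degree $jq$. Therefore
$\tr A^{j\delta(q)}=r^{j\delta(q)}$ for all $j\ge1$. So $A$ has just one non-zero
eigenvalue, counted with multiplicity. It has modulus $r$ and equals $\tr A\ge0$;
whence $\det(1-xA)=1-rx$. Now $E$ is strongly connected by \eqref{E:rankone}, and
$\alpha$ has order $N$ by Lemma~\ref{L:model}.

Conversely, assume $(*)$, and take $k,\xi,\omega$ as in \eqref{E:rankone}. Choose
disjoint sets $O_v$ and $I_v$ with $\omega_v$ and $\xi_v$ elements. For all vertices
$v,w$, fix a bijection $(o,i)\mapsto[o,i]$ of $O_v\times I_w$ onto the set of paths of
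length $k$ from $v$ to $w$. These choices need not be equivariant. Put
\[ \delta(p)=kp_1+(k+1)p_2 \qand \ep(p)=p_1+p_2 . \]
For $p\ne0$, let $\Lambda^p$ be the set of triples $(i,\mu,o)$, where $\mu$ is a path
of length $\delta(p)-k$ from some $v$ to some $w$, $i\in I_v$, and
$o\in O_{\alpha^{\ep(p)}w}$. Define a product
$\Lambda^p\times\Lambda^{p'}\to\Lambda^{p+p'}$ by
\[
 (i,\mu,o)(i',\mu',o')=\big(i,\ \mu\,\alpha^{-\ep(p)}([o,i']\mu'),\ o'\big),
\]
where paths are concatenated from left to right. This product is associative. It is a
bijection, because the middle path splits uniquely into pieces of lengths
$\delta(p)-k$, $k$ and $\delta(p')-k$, and the second piece determines $o$ and $i'$.
After adjoining an identity, we have a 2-graph $\Fth$ on one vertex. Since
$|\Lambda^p|=\omega A^{\delta(p)-k}\xi=r^{\delta(p)}$, it has $m=r^k$ and $n=r^{k+1}$.

The initial segments $(i,\mu_p,o_p)$ of an infinite path share the same $i$, and the
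$\mu_p$ are initial segments of a single $y\in E^\infty$. The pair $(i,y)$ determines
$o_p$ through the equation
\[ \alpha^{\ep(p)}\sigma_E^{\delta(p)-k}y=[o_p,i']\,y' . \]
In this way $X$ is identified with the set of all $(i,y)$ such that $i\in I_v$, where
$y$ starts at $v$; and $\sigma^p(i,y)=(i',y')$. Hence $\pi(i,y)=y$ makes $(E,\alpha)$ a
model. By Lemma~\ref{L:model}, $H=\bZ N(k+1,-k)$. So the type is $(g,N)$.
\end{proof}

\begin{eg}\label{E:perm}
Let $m=n$, let $\tau\in S_m$, and take the relations $e_if_j=f_{\tau(i)}e_j$. Then
\[
 e_{i_1}\cdots e_{i_l}f_j=f_{\tau(i_1)}e_{\tau(i_2)}\cdots e_{\tau(i_l)}e_j .
\]
So a path is determined by its blue letters, and the red shift is the blue shift
followed by $\tau$. A model is the graph with one vertex and $m$ loops permuted by
$\tau$. Thus $T_E=1-\chi$, where $\chi$ is the permutation character. For $\tau=1$ we
have the flip algebra $\rC(\bT)\otimes\cO_m$. For a transposition in $S_3$, we obtain
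$T_E=-(1+t)$ acting on $P_2$, with kernel and cokernel $\bZ$.
\end{eg}

\section{The Matrices which Occur}\label{S:range}

Condition $(*)$ involves both positivity and a condition on the spectrum. We now show
that, up to equivalence, it amounts to admissibility.

\begin{prop}\label{P:normal}
If $(E,\alpha)$ satisfies $(*)$, then $T_E$ is equivalent to an admissible matrix of
type $(g,N)$.
\end{prop}

\begin{proof}
Let $V$ be the vertex set, and let $v_0$ be an additional fixed point. Put
$h(x)=1+x+\dots+x^{k-1}$. By \eqref{E:rankone}, the equivariant matrices
\[
 U(x)=\bmat{1-xA&\xi\\-x^k\omega&h(rx)} \qand
 \bmat{h(xA)&-\xi\\x^k\omega&1-rx}
\]
on $V\sqcup\{v_0\}$ are inverse to each other.

Let $\Omega$ be the disjoint union of the sets $G/L$ for $L\le G$, and put
$\Y=\End_G(\bZ^\Omega)$. The modules over this noetherian ring are the cohomological
Mackey functors for $G$. Since $G$ is cyclic, $\Y$ has finite global dimension by a
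theorem of Arnold; see \cite[Theorem~1.7]{BSW}. Hence $K_1(\Y)\to K_1(\Y[x])$ is an
isomorphism \cite{BHS}. In particular, evaluation at $0$ and at $1$ induce the same
map on $K_1(\Y[x])$.

Choose $V'$ so that $V\sqcup\{v_0\}\sqcup V'$ is a union of copies of $\Omega$. If
there are enough copies, then $U(1)^{-1}U(0)\oplus1$ is a product of elementary
matrices over $\Y$. These lift through $\ell$ to invertible virtual spans, and so does
the triangular matrix $U(0)$. Therefore $U(1)^{-1}\oplus1$ has an invertible lift. Now
\[
 \bmat{1&0\\ \omega&-1}\bmat{1-A&\xi\\0&1}U(1)^{-1}=\bmat{1&0\\0&g}.
\]
Add the identity on $V'$ to each factor. Lift $A$ to $E$, lift $\xi$ and $\omega$
arbitrarily, and use the invertible lift of the third factor. The product is a
virtual span $Z$ with $\kappa(Z)\sim T_E$. The matrix $\ell(Z)$ is diagonal, with $g$
at $v_0$ and $1$ elsewhere. So $\kappa(Z)$ is admissible by Lemma~\ref{L:spans}.
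\end{proof}

For the converse we must remove the negative part of a virtual span without
disturbing the spectrum. We absorb it in a large family of parallel paths.

\begin{prop}\label{P:realize}
Every admissible matrix $T$ of type $(g,N)$ is equivalent to $T_E$ for a pair
$(E,\alpha)$ satisfying $(*)$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:spans}, $T=\kappa(Z_0)$ for a virtual span on a $G$-set $V$, where
$\ell(Z_0)$ is diagonal with $g$ at a fixed point $v_0$ and $1$ elsewhere. Let $*$ be
a new fixed point. Let $\iota$ be the span consisting of one edge from $*$ to $v_0$.
Let $\gamma$ consist of one edge from each $v\in V$ to $*$, and obtain $\gamma'$ from
it by deleting the edge from $v_0$. As $\gamma'\iota=0$, the virtual span
$1+(g-1)\iota\gamma'$ is invertible. Put
\[ Z=(1+(g-1)\iota\gamma')Z_0 \qand Q=1+(g-1)\iota\gamma-Z . \]
Then $\kappa(Z)\sim T$ and $\ell(Q)=0$.

For a finite $G$-set $S$, let $\eta$ be the span $S\times V$ from $*$ to $V$. Then
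$\eta\gamma$ is the span $V\times S\times V$. A transitive span $G/L$ on $V$ embeds
in $V\times G/L\times V$. So we can choose $S$, containing a free orbit, such that
$\eta\gamma+Q$ is an actual span. Set $C=|S|\,|V|$.

Next define polynomials with non-negative coefficients and no constant term by
\[
 \begin{gathered}
 w=x+x^2,\qquad y_0=gx,\qquad z_0=(g-1)x+gx^2,\\
 y_{l+1}=y_l+xz_l,\qquad z_{l+1}=wz_l .
 \end{gathered}
\]
By induction,
\begin{equation}\label{E:poly}
 (1-y_l)(1-w)-xz_l=1-(g+1)x .
\end{equation}
We have $z_l(1)=2^l(2g-1)$ and $\deg z_l=2l+2$. So for large $l$, both $y=y_l$ and
$z=z_l$ have a coefficient exceeding $C$, say those of $x^i$ and $x^j$ respectively.
Consider the matrix
\[
 B(x)=\bmat{(y-Cx^i)\iota\gamma+x^i(\eta\gamma+Q)&(z-Cx^j)\iota+x^j\eta\\
             x\gamma&w}
\]
on $V\sqcup\{*\}$. All of its coefficients are actual spans. Form $E$ by replacing
each edge in the coefficient of $x^d$ by a path of length $d$. The edges of $\gamma$
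and $\eta$ make $E$ strongly connected, and $G$ acts faithfully because of the free
orbit in $S$.

The part of $E$ between the new vertices is a nilpotent span. Eliminating these
vertices from $1-xE$ leaves the Schur complement $1-B(x)$. Hence
\[ \det(1-xA)=\det(1-\ell B(x)) \qand T_E\sim\kappa(1-B(1)). \]
Since $\ell(Q)=0$, the matrix $\ell B(x)$ is the image under $\ell$ of the product
\[
 \bmat{(y-Cx^i)\iota+x^i\eta&(z-Cx^j)\iota+x^j\eta\\x&w}\bmat{\gamma&0\\0&1}.
\]
In the opposite order, the product has image $\smat{y&z\\x&w}$. So
$\det(1-xA)=1-(g+1)x$ by \eqref{E:poly}.

Finally, \eqref{E:poly} gives $y(1)=z(1)+1-g$. With $\nu=(z(1)-C)\iota+\eta$, it
follows that
\[ 1-B(1)=\bmat{Z-\nu\gamma&-\nu\\-\gamma&-1}. \]
The Schur complement of the corner $-1$ is $Z$. Thus $T_E\sim\kappa(Z)\sim T$.
\end{proof}

\section{The Classification of $\ca(\Fth)$}\label{S:class}

In the next two results, $E$ and $E'$ are arbitrary finite strongly connected graphs
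which are not cycles, with automorphisms $\alpha$ and $\alpha'$. Let $G$ be the finite
group generated by $\alpha$. We make $\fA_E=\ca(E)\rtimes G$ a $\bZ$-algebra using
the generator $\beta$ of the dual action.

\begin{lem}\label{L:fibre}
The algebra $\fA_E$ is a unital Kirchberg algebra satisfying the UCT, and its mapping
torus is $\ca(E)\rtimes_\alpha\bZ$. There is an exact triangle $\J\to\T\to\fA_E$ in
$KK^\bZ$ such that $\J$ and $\T$ are even and the map $K_0(\J)\to K_0(\T)$ is $T_E$.
In particular, $K_0(\fA_E)=\coker T_E$ and $K_1(\fA_E)=\ker T_E$.
\end{lem}

\begin{proof}
The groupoid $\G_E\rtimes G$ is amenable, minimal and locally contracting, because
$\G_E$ is. Suppose that $\sigma_E^j\alpha^l=\sigma_E^{j'}$ on a non-empty open set.
The forward shifts of that set cover $E^\infty$, so the equation holds everywhere. As
in Lemma~\ref{L:model}, $j=j'$ and $\alpha^l=1$. So the groupoid is essentially free.
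By \cite{AD,Tu}, $\fA_E$ is a Kirchberg algebra satisfying the UCT. The crossed product
by an automorphism of finite order is the mapping torus of the dual automorphism
\cite{OP}; see also \cite[Section~3]{PRW}.

Let $V$ be the vertex set. By \cite{HN}, $\fA_E$ is the Cuntz--Pimsner algebra of the
crossed product of the graph correspondence by $G$. Its coefficient algebra
$\rC(V)\rtimes G$ is finite dimensional, with $K_0$-group $K_G(V)$. On this group the
correspondence acts by $\kappa(E)$, and the dual automorphism by $t$. Let
$0\to\J\to\T\to\fA_E\to0$ be the Toeplitz extension. By \cite{Pim}, $\J$ and $\T$ are
naturally $KK$-equivalent to the coefficient algebra, and the inclusion induces
$1-\kappa(E)$. The extension has a completely positive splitting by nuclearity.
Averaging over the dual group makes the splitting equivariant, and so we obtain an
exact triangle.
\end{proof}

\begin{prop}\label{P:stable}
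The following are equivalent.
\begin{enumerate}
\item $\ca(E)\rtimes_\alpha\bZ$ and $\ca(E')\rtimes_{\alpha'}\bZ$ are Morita equivalent.
\item $\fA_E$ and $\fA_{E'}$ are $KK^\bZ$-equivalent.
\item $T_E\sim T_{E'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (3). There is a complex $F$ of finitely generated free $R$-modules in
non-negative degrees, with quasi-isomorphisms to both $T_E$ and $T_{E'}$. These factor
through quasi-isomorphisms from the complex $F_1/\partial F_2\to F_0$. Its first term
is an extension of a subgroup of $F_0$ by $\ker T_E$, and so is free abelian. By
\eqref{E:even}, this complex is induced by a morphism $\fB_1\to\fB_0$ of even algebras.
Complete it to a triangle $\fB_1\to\fB_0\to\fB$. Again by \eqref{E:even}, the chain map
to $T_E$ lifts to a commuting square in $KK^\bZ$, which extends to a morphism of
triangles. The resulting morphism $\fB\to\fA_E$ is an isomorphism on K-theory. Both
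algebras satisfy the UCT, so it is invertible. The same applies to $E'$, and (2) follows.

Assume (2), and identify $\fA_{E'}$ with $\fA_E$ in $KK^\bZ$. Complete the sum of the
two quotient maps to a triangle $\fB\to\T\oplus\T'\to\fA_E$. Each of the two Toeplitz
triangles maps to this one by a morphism which is the identity on $\fA_E$. By the six
term sequence, the complex $K_0(\fB)\to K_0(\T\oplus\T')$ has kernel $K_1(\fA_E)$ and
cokernel $K_0(\fA_E)$. So the induced chain maps from $T_E$ and $T_{E'}$ to this complex
are quasi-isomorphisms. This proves (3).

By (K1) and (K3), (2) implies (1). Finally, assume (1). A stable isomorphism induces a
homeomorphism of the primitive ideal spaces, which are circles. It lifts to a
homeomorphism $\psi$ of $\bR$ with $\psi(s+1)=\psi(s)\pm1$. After composing sections
with $\psi$, we obtain a $\rC(\bT)$-linear stable isomorphism between the mapping tori
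of $\beta$ and $(\beta')^{\pm1}$. By (K1) and the previous paragraph, $T_E$ is equivalent
either to $T_{E'}$ or to the same complex with $t$ acting by its inverse. These last two
complexes are isomorphic, because $T_{E'}$ commutes with $t\mapsto t^{-1}$.
\end{proof}

Given a periodic $\Fth$, choose a model satisfying $(*)$, and let $T_\theta\sim T_E$ be
the admissible matrix provided by Proposition~\ref{P:normal}. Its class does not depend
on the choices, by Lemma~\ref{L:model} and Proposition~\ref{P:stable}.

\begin{thm}\label{T:main}
Let $\Fth$ and $\Fthp$ be periodic.
\begin{enumerate}
\item $\ca(\Fth)$ is the section algebra of a locally trivial bundle over $\bT$. The
fibre $\fA_\theta$ is a unital Kirchberg algebra satisfying the UCT, and
\[ K_0(\fA_\theta)\simeq\coker T_\theta \qand K_1(\fA_\theta)\simeq\ker T_\theta, \]
with the monodromy acting as $t$.
\item $\ca(\Fth)$ and $\ca(\Fthp)$ are isomorphic if and only if they are Morita
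equivalent, if and only if $T_\theta\sim T_{\theta'}$.
\item For all $g,N\ge1$, the map $\ca(\Fth)\mapsto T_\theta$ is a bijection from the
isomorphism classes of algebras of 2-graphs of type $(g,N)$ onto the equivalence classes
of admissible matrices of type $(g,N)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{L:model} and \ref{L:fibre}, the unital algebra $\ca(\Fth)$ is a full
corner in a matrix algebra over the mapping torus of $\fA_E$. A continuous field of
projections is locally unitarily equivalent to a constant one, so (1) follows. Moreover,
the corner is $KK_\bT$-equivalent to the mapping torus.

In view of Proposition~\ref{P:stable}, statement (2) will follow if we show that
$T_\theta\sim T_{\theta'}$ implies isomorphism. By (K1), there is a $KK_\bT$-equivalence
$\Phi$ from $\ca(\Fthp)$ to $\ca(\Fth)$. Let $\Fth$ have type $(g,N)$. Both $\Phi_*[1]$
and $[1]$ generate $\bZ/g$. So there is a positive integer $u$, prime to $gN$, with
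$u\Phi_*[1]=[1]$. Consider
\[ \Psi=1+[\beta]+\dots+[\beta^{u-1}]\in KK^\bZ(\fA_E,\fA_E). \]
On the mapping torus, $\beta$ acts as translation by $1$, which is homotopic to the
identity. Hence $\Psi$ induces multiplication by $u$ on $K_0(\ca(\Fth))$.

We claim that $\Psi$ is invertible. Put $\Sigma=1+t+\dots+t^{N-1}$. On $\coker T_\theta$,
multiplication by $\Sigma$ factors through the coinvariants $\coker T_\theta(1)=\bZ/g$.
On $\ker T_\theta$ it is zero, because $T_\theta(1)$ is injective and so $\ker T_\theta$
contains no non-zero fixed vector. Thus $g\Sigma=0$ on $K_*(\fA_E)$. Choose $u'\ge1$ with
$uu'=1+jgN$. Then on $K_*(\fA_E)$,
\[ (1+t+\dots+t^{u-1})(1+t^u+\dots+t^{u(u'-1)})=1+jg\Sigma=1 . \]
The claim follows from the UCT. So $\Psi\Phi$ is a $KK_\bT$-equivalence which preserves
the class of the identity, and (K3) yields an isomorphism.

The map in (3) is well defined and injective by (2). It is surjective by
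Proposition~\ref{P:realize} and Theorem~\ref{T:model}.
\end{proof}

\begin{cor}\label{C:finite}
If $K_0(\fA_\theta)$ is finite, then $\ca(\Fth)\simeq\ca(\Fthp)$ if and only if
$K_0(\fA_\theta)\simeq K_0(\fA_{\theta'})$ as $R$-modules. \qed
\end{cor}

The transposition in Example~\ref{E:perm} gives a $3\times3$ example with
$K_0(\fA_\theta)=\bZ$ and $K_0(\ca(\Fth))=\bZ/2$. So its bundle is not trivial.

Allowing more vertices has exactly the effect of removing the condition at $t=1$.

\begin{thm}\label{T:many}
Consider the finite strongly connected 2-graphs without sources whose period group has
rank one. The Morita equivalence classes of their C*-algebras are in bijection with the
equivalence classes of all rational endomorphisms, for all $N$.
\end{thm}

\begin{proof}
Such a 2-graph has no sinks either \cite[Lemma~2.1]{HLRS}, so its shifts are surjective
local homeomorphisms. The space $X$ is infinite, for otherwise $H$ would have rank two.
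So $H$ contains no vector with two positive entries, and $H=\bZ(a,-b)$ with $a,b\ge0$.
The construction of a model in Theorem~\ref{T:model} and the Morita equivalence in
Lemma~\ref{L:model} use only these facts.

Let $E_0$ be a strongly connected component of $E$ which no edge leaves. The paths that
eventually enter some $\alpha^jE_0$ form a non-empty open invariant set for
$\G_E\rtimes\bZ$. This groupoid is minimal, being equivalent to $\G$. Hence every cycle
lies in some $\alpha^jE_0$. Every vertex can be reached from a cycle, so $E$ is the
disjoint union of these components. If there are $j$ of them, then restriction to
$E_0^\infty$ gives a Morita equivalence with $\ca(E_0)\rtimes_{\alpha^j}\bZ$. As $X$ is
infinite, $E_0$ is not a cycle. By Proposition~\ref{P:stable}, the class of $T_{E_0}$ is
a complete invariant.

Conversely, let $T=\kappa(Z)$ be rational. Take $\gamma$ and $\eta$ as in
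Proposition~\ref{P:realize}, with $S$ so large that $1-Z+\eta\gamma$ is an actual span.
Then $E=\smat{1-Z+\eta\gamma&\eta\\ \gamma&2}$ is a strongly connected graph, not a cycle,
and $T_E\sim T$. By \cite{FPS}, $\ca(E)\rtimes_\alpha\bZ$ is the algebra of a 2-graph with
blue graph $E$, path space $E^\infty$, and shifts $\sigma_E$ and $\alpha^{\pm1}$. Its period
group is $\bZ(0,N)$.
\end{proof}

\section{Explicit Lists and Examples}\label{S:lists}

We return to one vertex, and work out the equivalence classes in two cases. We shall use
the fact that $SL_s(\bZ)\to SL_s(\bZ/N)$ is onto. Thus if two integer matrices have the
same invertible determinant modulo $N$, then one can be made congruent to the other without
changing its determinant or its cokernel. We write $\bZ_p$ for the $p$-adic integers.

\begin{thm}\label{T:prime}
Let $p$ be prime. For $\Fth$ of type $(g,p)$, put $Y=(T_\theta)_p$ and $L=\coker Y$.
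\begin{enumerate}
\item If $p\nmid g$, then $L$ is a complete invariant of $\ca(\Fth)$. It ranges over the
finite abelian groups with $|L|\equiv\pm g\pmod p$.
\item If $p\mid g$, then $L$ is an invariant, and it ranges over the finitely generated
abelian groups with $L/pL\simeq\bZ/p$. When $p$ is odd and $L$ is finite, there are exactly
two algebras for each $L$, distinguished by the sign of $\det Y$. Otherwise there is
exactly one.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be admissible. An entry with $d_i=1$ or $d_j=1$ is determined by its value at $1$.
So the summands $P_1$ split off as an identity matrix, and we may suppose that $M=P_p^s$.
Write $\zeta=\zeta_p$. The ring $P_p$ consists of the pairs in $\bZ\times\bZ[\zeta]$ which
agree modulo $1-\zeta$. Hence $T$ is determined by $Y=T_p$, which can be any integer matrix
satisfying \eqref{E:cong}. Put $K=\coker T$. Then
$K\otimes_R\bZ[\zeta]\simeq L^{p-1}$ as a group, so $L$ is an invariant.

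The conditions on $L$ are necessary by \eqref{E:cong}. In case (1) they are sufficient by
the remark before the theorem; and $K\simeq\bZ/g\oplus(L\otimes\bZ[\zeta])$ by
\eqref{E:split}. This proves (1). In case (2), present $L$ by $\diag(l_1,\dots,l_s)$, where
$p$ divides only $l_1$, and $l_1$ has either sign. Multiplication by a matrix in $SL_s(\bZ)$
congruent to $\diag(l_2\cdots l_s,l_2^{-1},\dots,l_s^{-1})$ gives a suitable $Y$.

Suppose that $p\mid g$ and $L$ is finite. By \eqref{E:split}, $g$ and $L$ determine the part
of $K$ prime to $p$. Over $\bZ_p$, the block of $T$ complementary to its first entry is
invertible by \eqref{E:cong}. So the $p$-part of $K$ is $(\bZ_p\otimes P_p)/(f)$, where the
Schur complement $f$ satisfies
\[ f(1)=g \qand f(\zeta)\in(1+p\bZ_p)\det Y . \]
Two such modules are isomorphic exactly when $(f)=(f')$; that is, when
$f(\zeta)/f'(\zeta)\in1+p\bZ_p$. For a fixed $L$, we have $\det Y'=\pm\det Y$. So this
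happens if and only if the signs agree or $p=2$.

Finally, suppose that $Y$ and $Y'$ have the same infinite cokernel. We may assume that they
have the same size. Write $UYV^{-1}=U'Y'V'^{-1}=0\oplus\Delta$ with
$U,V,U',V'\in GL_s(\bZ)$ and $p\nmid\det\Delta$. Since $Y\equiv Y'$, the matrices
$U'U^{-1}$ and $V'V^{-1}$ intertwine $0\oplus\Delta$ modulo $p$. So modulo $p$ they have
the form
\[ W_0=\bmat{u_0&0\\ *&W} \qand W_1=\bmat{u_1&*\\0&\Delta^{-1}W\Delta}. \]
Lift $u_0$ and $u_1$ to units of $\bZ[\zeta]$ of the form $1+\zeta+\dots+\zeta^{u-1}$. Lift
$W$ to an integer matrix congruent to $1$ modulo $\det\Delta$, and lift the entries $*$
arbitrarily. The resulting pair is a chain map from $0\oplus\Delta$ to itself over
$\bZ[\zeta]$, and it is bijective on the kernel and on the cokernel. Hence $U'^{-1}W_0U$ and
$V'^{-1}W_1V$ form a quasi-isomorphism from $Y$ to $Y'$ over $\bZ[\zeta]$, congruent to the
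identity modulo $1-\zeta$. Together with the identity at $t=1$, it defines a chain map
$T\to T'$. This is the identity on the subcomplex of fixed vectors and a quasi-isomorphism
on the quotient. So $T\sim T'$.
\end{proof}

For instance, the algebras of type $(1,2)$ all have zero K-theory, and there is exactly one
of them for each abelian group of odd order.

\begin{thm}\label{T:tame}
Let $K$ be a finite $R$-module of order prime to $N$. Then $K\simeq K_0(\fA_\theta)$ for
some $\Fth$ of type $(g,N)$ if and only if
\[ K\simeq\bigoplus_{c\mid N}L_c\otimes\bZ[\zeta_c] \]
for finite abelian groups $L_c$ such that $L_1\simeq\bZ/g$, and $|L_c|\equiv\pm g\pmod p$
whenever $c>1$ is a power of a prime $p$. Each such module belongs to exactly one algebra.
\end{thm}

\begin{proof}
Necessity follows from \eqref{E:split} and \eqref{E:cong}, and uniqueness from
Corollary~\ref{C:finite}.

For sufficiency, let $1<d\mid N$ and let $\lambda$ be prime to $N$. If $d$ is a power of a
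prime $p$, assume also that $\lambda\equiv1\pmod p$. We claim that there is a rational
$f_d\in P_d$ such that $f_d(1)=1$, $f_d(\zeta_d)\equiv\lambda\pmod N$, and all of the values
$f_d(\zeta_c)$ are prime to $N$. Fix a prime $p\mid N$. If $d$ is a power of $p$, let
$e\in\bQ\otimes P_d$ be the idempotent belonging to the primitive $d$th roots of unity; then
$pe\in P_d$. Otherwise, let $e$ belong to the roots whose order has the same prime-to-$p$
part as $d$; then $e$ has denominator prime to $p$. In both cases $(\lambda-1)e$ is
$p$-integral and vanishes at $1$. Now apply the Chinese remainder theorem in the lattice of
rational elements vanishing at $1$. It yields $f_d$ which is $p$-adically congruent to
$1+(\lambda-1)e$ modulo $N$ for every $p\mid N$. This proves the claim.

Choose $\Delta_c=\pm|L_c|$ so that $\Delta_c\equiv g\pmod p$ when $c>1$ is a power of $p$.
By downward induction on $c$, select the $f_c$ so that
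\[ g\prod_{d:\,c\mid d\mid N}f_d(\zeta_c)\equiv\Delta_c\pmod N
   \quad\text{for all } 1<c\mid N. \]
If $c$ is a power of $p$, then the factors already chosen are $1$ modulo $p$; so the
required value of $\lambda$ is allowed. Let $T$ be diagonal, with entries $g$ on $P_N$,
$f_d$ on $P_d$, and $1$ on many further copies of $P_N$. Then
$\det T_c\equiv\Delta_c\pmod N$. Hence, for $c>1$, there are integer matrices
$Y_c\equiv T_c\pmod N$ with cokernel $L_c$. Set $Y_1=T_1$. For $d\mid N$, the minimal
idempotents of $\bQ\otimes P_d$ have denominators dividing $N$. So there is a rational $T'$
with $T'_c=Y_c$ for all $c$. It is admissible, and its cokernel is $K$ by \eqref{E:split}.
\end{proof}

We can now say for which types the tensor product decomposition holds.

\begin{cor}\label{C:tensor}
The only algebra of type $(g,1)$ is $\rC(\bT)\otimes\cO_{g+1}$. If $N>1$, then there are
infinitely many algebras of type $(g,N)$. One of them is the tensor product of $\rC(\bT)$
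with a simple algebra if and only if $g\equiv\pm1\pmod p$ for every prime $p\mid N$; and
that one is $\rC(\bT)\otimes\cO_{g+1}$.
\end{cor}

\begin{proof}
The module $\coker T_\theta$ maps onto the trivial module $\bZ/g$. If it has order $g$, as
it does for $N=1$, then Corollary~\ref{C:finite} shows that $\ca(\Fth)$ is the flip algebra
$\rC(\bT)\otimes\cO_{g+1}$. Conversely, a tensor decomposition forces
$K_0(\fA_\theta)\oplus K_1(\fA_\theta)\simeq\bZ/g$, so the order is $g$. Then
$\det(T_\theta)_p=\pm1$ by \eqref{E:split}, and $g\equiv\pm1\pmod p$ by \eqref{E:cong}.
When these congruences hold, apply Theorem~\ref{T:tame} with $L_c=0$ for $c>1$.

If $p\mid N$ and $j\ge1$, take $f\in P_p$ with $f(1)=1$ and $f(\zeta_p)=1+jp$. The
admissible matrices $\diag(g,f)$ on $P_N\oplus P_p$ have cokernels of distinct orders.
\end{proof}

For example, the 8-cycle algebra of \cite[Section~4]{DY} has type $(3,12)$. So it is not such
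a tensor product.

\begin{cor}\label{C:groups}
Every finitely generated abelian group without $2$-torsion is $K_0(\fA_\theta)$ for some
periodic $\Fth$. The group $\bZ/2\oplus\bZ/4$ is not.
\end{cor}

\begin{proof}
If $s$ is odd, then $1+t+\dots+t^s$ on $P_{s+1}$ is admissible with cokernel $\bZ^s$. If $s$
is even, use the direct sum of $1$ and $s/2$ copies of $t+t^{-1}-1$, all on $P_6$. In both
cases $N$ is even. So for odd $l$, we may add a summand $\frac{1+l}2+\frac{1-l}2t$ on $P_2$.
Its cokernel is $\bZ/l$.

Now suppose that $T$ is admissible and $\coker T\simeq\bZ/2\oplus\bZ/4$. Let $2^v$ be the
$2$-part of $N$. For $d=2^jd'$ with $d'$ odd,
\[ \bZ_2\otimes P_d\simeq\bigoplus_{c\mid d'}\bZ[\zeta_c]\otimes(\bZ_2\otimes P_{2^j}). \]
The components of a rational element lie in the second tensor factor. So the $c$-component of
$\coker T$ is a sum of $\varphi(c)$ copies of one group. For odd $c>1$ this number is even, and
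hence the component is zero. In the component $c=1$, the block complementary to the first
entry is invertible, by Nakayama's lemma. Thus
$\coker T\simeq(\bZ_2\otimes P_{2^v})/(f)$ for a non-unit $f$ which is fixed by all of the
substitutions $t\mapsto t^u$ with $u$ odd.

The $2^v$ values of $f$ lie in $2\bZ_2$, and their product has valuation $3$. So $v\le1$. If
$v=0$, the group is cyclic. If $v=1$, the group needs two generators only when $f=2(i+jt)$
with $i,j\in\bZ_2$. But then its order forces $i^2-j^2\equiv2\pmod4$, which is impossible.
\end{proof}

Our last example shows that the complex in Theorem~\ref{T:main} cannot be replaced by its
homology.

\begin{eg}
Put $h=t^2-t+1$, $u=(t^6-1)/h$ and $v=2t^3-1$. Then $T=t^{-1}hv$, acting on $P_6$, is
admissible of type $(1,6)$. Its cokernel is $R/(hu,hv)$, and its kernel is $uP_6\simeq R/(h)$.
The rational map
\[
 \mu:P_6\oplus P_1\to P_2\oplus P_3,\qquad
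 \mu(y,l)=\big(y+l(1+t),\ y+l(1+t+t^2)\big)
\]
is onto, with kernel $uP_6\oplus0$. Hence $T\oplus1=\nu\mu$ for an injective rational map
$\nu$, and $\nu(1)=\mu(1)^{-1}$. Set
\[
 W=\bmat{1&\nu\\0&1}\bmat{1&0\\-\mu&1}\bmat{1&\nu\\0&1}
 \qand T'=W^{-1}\bmat{0&\nu\\-\mu&0}.
\]
Then $T'(1)=1$, so $T'$ is also admissible of type $(1,6)$. It is equivalent to the direct sum
of $\coker T$ in degree $0$ and $\ker T$ in degree $1$.

Take the derived tensor product with the field $\bF=R/(3,t+1)$, in which $h$, $u$ and $v$
vanish. The complex $T$ is resolved by the Koszul complex of $(hu,hv)$. So for $T$, the homology
in degree $2$ has dimension one. For $T'$, it is
\[ \Tor_2^R(R/(hu,hv),\bF)\oplus\Tor_1^R(R/(h),\bF). \]
As $u$ and $v$ are coprime, the relations between $hu$ and $hv$ are freely generated by $(v,-u)$.
So each summand has dimension one, and $T\not\sim T'$. By Theorem~\ref{T:main}, there are two
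periodic 2-graphs whose fibres have the same $K_0$ and $K_1$, with the same monodromy, but whose
C*-algebras are not Morita equivalent.
\end{eg}

\end{document}
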